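\documentclass[11pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newcommand{\paperheading}[3]{\par\addvspace{8pt}\noindent\textbf{#1 #2#3.}\enspace}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\mar}{mar}

\begin{document}
\begin{center}{\Large Aigner's majorization condition in quantitative group testing:\\ the exact dyadic boundary for star forests\par}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that Aigner's majorization condition characterizes solvability in $k$ adaptive quantitative tests for all forests of at most $2^{\lfloor k/2\rfloor+1}$ stars. At $k=8$ and at every $k\ge10$, Karpelevitch has given counterexamples with one more star, so this proves his conjecture on the dyadic universal boundary. The budget from which majorization suffices for $n$ stars was known to be at most $(n+1)^{6n}$. We show that it equals $2\lceil\log_2n\rceil-2$ for every $n\ge63$. The proof follows a recursively defined class of forests that is closed under suitably chosen tests. It takes the known five-test converse as its base and uses no computer search.
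\end{abstract}

\section{Introduction}

Two items of a finite set are defective, and a test returns the number of defectives in a subset of our choice. The pairs that may be defective form a graph $G$. Following Aigner \cite{A86,A88}, let $M(G)$ be the least number of adaptive tests that always identifies the defective edge.

Let $F(a)$ be the disjoint union of stars with $a_1\ge a_2\ge\cdots$ leaves. Put $V_k(\ell)=\sum_{i\ge\ell}\binom ki$, and let $N(k)$ be the sequence whose $i$th entry is $V_k(\lceil\log_2i\rceil)$. Aigner \cite[Proposition 3.25]{A88} showed that
\[
 M(F(a))\le k\quad\Longrightarrow\quad a\preceq_w N(k),
\]
where $\preceq_w$ compares all prefix sums, and he conjectured the converse. Karpelevitch \cite{Kar26a} disproved it for every $k\ge6$ and asked how many stars a counterexample needs.

Let $B(k)$ be the largest number of stars up to which the converse holds at budget $k$. Let $K(n)$ be the least budget from which it always holds for forests of at most $n$ stars. The results of \cite{Kar26a} include $K(n)\le(n+1)^{6n}$ and the values $B(6)=29$, $B(7)=31$, $B(8)=32$. The first bound gives only a lower bound of order $\log k/\log\log k$ for $B(k)$. Conjecture 6.1 of that paper predicts $B(k)=2^{\lfloor k/2\rfloor+1}$ for $k\ge10$; even its first case, sixty-four stars in ten tests, was left open. Our main result supplies the missing direction.

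\paperheading{Theorem}{1.1}{ (sufficiency up to the dyadic bound)} For every $k\ge0$ and every forest of at most $2^{\lfloor k/2\rfloor+1}$ stars,
\[
 M(F(a))\le k\quad\Longleftrightarrow\quad a\preceq_w N(k).
\]

\paperheading{Theorem}{1.2}{ (the exact boundary)} We have $B(k)=2^{\lfloor k/2\rfloor+1}$ for $k=8$ and for every $k\ge10$.

\paperheading{Theorem}{1.3}{ (the optimal starting budget)} We have $K(n)\le2\lceil\log_2n\rceil-2$ for every $n\ge2$, with equality for every $n\ge63$.

\medskip
Besides Aigner's necessary condition, we quote two results from \cite{Kar26a}.
\begin{itemize}
\item[(K1)] For $k\le5$, every forest majorized by $N(k)$ is solvable in $k$ tests \cite[Theorem 1.1]{Kar26a}.
\item[(K2)] For $k=8$ and each $k\ge10$, some forest of $2^{\lfloor k/2\rfloor+1}+1$ stars is majorized by $N(k)$ but not solvable in $k$ tests \cite[Theorem 4.1]{Kar26a}. At $k=9$ there is such a forest with sixty-three stars \cite[Section A.6]{Kar26a}.
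\end{itemize}
The first is the base of our induction. The second is used only for sharpness. The computer certificates behind the finite support bounds of \cite{Kar26a} are not needed.

Several of our tools also come from that paper. It allocates the pieces of a test by one integral flow, and it proves that alternating the rows gives three majorized children throughout the range of Theorem 1.1. The difficulty is that the mixed child has as many stars as its parent and one test fewer, so it may leave this range. We repair this by dividing part of the mixed child in advance into two halves, which a later test will separate. The resulting structure is a partial version of the binary hierarchies in \cite[Section 2.6]{Kar26a}, and our reversals of color at powers of two are related to the Gray hierarchy used there. The new points are that the initial rows stay undivided, that their number is chosen from the slack in the majorization inequalities, and that the division can be made simultaneously with the current test.

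Section 2 collects the allocation tools. Section 3 defines the class of forests and deduces the theorems from two propositions, which are proved in Sections 4 and 5. Section 6 lists what remains open.

\section{Slots, pairs and allocation}

\subsection{Cuts and capacities}

We call the stars \emph{rows}, allow rows of width zero, and write $[t]=\{1,\ldots,t\}$ and $a(S)=\sum_{i\in S}a_i$. A \emph{cut} is a decomposition $a=y+z$ into nonnegative integer vectors, together with a two-coloring of the rows. Every cut is realized by a test containing the centres of one color and suitable leaves. The outcome one leaves the \emph{mixed} child $z$. The other outcomes leave the two \emph{pure} children, which are the restrictions of $y$ to the colors.

Write $x\preceq\lambda$, and say that $x$ is \emph{dominated} by $\lambda$, if the two vectors have the same length and sum and $x\preceq_w\lambda$ after sorting. The next lemma is the Gale--Ryser flow argument \cite{G57,R57}, as in \cite[Lemmas 2.2 and B.3]{Kar26a}.

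\paperheading{Lemma}{2.1}{ (allocation)} Let $E_1,E_2,\ldots$ be finitely many groups of rows. Let $\lambda^c$ be a nonincreasing list of $|E_c|$ nonnegative integers, with prefix sums $\Lambda_c$. Suppose that a nonnegative integer vector $a$ satisfies
\[
 a(S)\le\capa(S):=\sum_c\Lambda_c(|S\cap E_c|)\quad\text{for every }S.
\]
Then there are integer vectors $x^c\preceq\lambda^c$ on $E_c$ with $\sum_cx^c\ge a$. If the totals agree, then $\sum_cx^c=a$.

\begin{proof}
For each $c$ and $t\ge1$, take a node with supply $|\{i:\lambda^c_i\ge t\}|$ that may send one unit to each row of $E_c$. These nodes can send exactly $\capa(S)$ units into $S$. By the max-flow min-cut theorem, an integral flow delivers $a_i$ units to each row $i$. Extend it until all supplies are used, and let $x^c$ record the units sent by the nodes of group $c$.
\end{proof}

\subsection{Lists of slots}

A \emph{slot} has a label $\ell\ge0$ and has size $V_r(\ell)$ at budget $r$. With $\ell^-=\max(\ell-1,0)$, Pascal's identity gives
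\[
 V_r(\ell)=V_{r-1}(\ell^-)+V_{r-1}(\ell).
\]
We call the two terms the \emph{pure size} and the \emph{mixed size} of the slot.

For $D\ge0$, a \emph{$D$-list} is a sequence of slots with labels
\[
 0\le\ell_1\le D,\qquad \ell_i=D+\lceil\log_2i\rceil\quad(i\ge2).
\]
There is one $0$-list, and its sizes form $N(r)$. The odd-indexed and even-indexed subsequences of a $D$-list are $(D+1)$-lists, called its \emph{halves}. If $D\ge1$, \emph{lowering} every label $\ell$ to $\ell^-$ gives a $(D-1)$-list. Lowering commutes with taking halves.

In the \emph{standard setting} we have $h=2^d$ with $d\ge0$, a budget $r\ge\max(1,2d+D)$, and a nonincreasing vector $a$ dominated by the sizes of the first $2h$ slots of a $D$-list. Every row will belong to one pure group and one mixed group. We may therefore subtract the pure and mixed sizes of slot $2h$ from all pure and mixed sizes, and their sum from every $a_i$. The entries remain nonnegative. The prefix sums of the pure, mixed and total sizes become
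\[
 P(t)=\sum_{l=0}^d\pi_l\min(t,2^l),\qquad
 Q(t)=\sum_{l=0}^d\mu_l\min(t,2^l),\qquad H=P+Q,
\]
where
\[
 \pi_l=\binom{r-1}{D+l-1},\quad \mu_l=\binom{r-1}{D+l}\quad(l\ge1),\qquad
 \pi_0=\sum_{i=\ell_1}^D\binom{r-1}{i-1},\quad
 \mu_0=\sum_{i=\ell_1}^D\binom{r-1}{i}.
\]
We call $l$ a \emph{level} and put $W_l=\pi_l+\mu_l$. Note that $\mu_l=\pi_{l+1}$ for $1\le l<d$. Finally, put
\[
 A(t)=a([t]),\qquad \slk(t)=H(t)-A(t)\ge0,\qquad
 \gap(Z)=H(|Z|)-a(Z)\ge\slk(|Z|).
\]

\subsection{Paired rows}

Group the rows into pairs $\{2i-1,2i\}$. Relative to a set $S$, a pair is \emph{full}, \emph{single} or \emph{empty} if it has two, one or no selected rows. A single is \emph{odd} if its selected row is odd. Let $F$ be the union of the full pairs and $G$ the union of the nonempty pairs, and put $L=|F|$ and $R=|G|$. Then
\begin{equation}\label{eq:pair}
 2a(S)\le a(F)+a(G)+\sum_{\text{odd singles}}(a_{2i-1}-a_{2i}).
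\end{equation}
Singles lying between rows $f$ and $e$ contribute at most $a_f-a_e$ to this sum. If $f$ and $e$ are the first and last rows of all the singles, we obtain
\begin{equation}\label{eq:basic}
 2a(S)\le a(F+f)+a(G-e)\le A(L+1)+A(R-1).
\end{equation}
Suppose instead that a collection of odd singles, from row $f$ to row $e$, precedes a row $\rho\in F$. Its terms in \eqref{eq:pair} can then be dropped if $F$ is replaced by $F-\rho+f$. If the collection follows a row $\rho\notin G$, we can replace $G$ by $G+\rho-e$. In both cases we say that the collection is \emph{absorbed}.

A level $l\ge1$ is \emph{inside} if $L<2^l<R$. For such a level put
\[
 \tau_l(i)=\min(i-1,\ 2^l-L-1,\ R-1-2^l).
\]
Thus $\tau_l(0)=-1$, and $\tau_l(i)\ge1$ for $i\ge2$. If $S$ has a single and $0\le i,i'\le(R-L)/2$, comparison with $H(L+1)+H(R-1)$ at each level gives
\begin{multline}\label{eq:master}
 P(L+i)+P(R-i)+Q(L+i')+Q(R-i')-2a(S)\\
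 \ge\gap(F+f)+\gap(G-e)+\sum_{l\text{ inside}}\bigl(\pi_l\tau_l(i)+\mu_l\tau_l(i')\bigr).
\end{multline}
In \eqref{eq:master}, the terms $P(0)$ and $Q(0)$ are to be read as $\pi_0$ and $\mu_0$.

\subsection{Alternation}

Let $D=0$. Then $\pi_0=0$, $\mu_0=1$ and $\pi_l\le\mu_l$ for all $l\le d$. A set of $c$ rows in one pure color has pure capacity $P(2c)/2$. For a set $S$ with $p$ odd and $q$ even rows, put
\[
 \mar(S)=\tfrac12P(2p)+\tfrac12P(2q)+Q(p+q)-a(S).
\]
The nonnegativity of this margin is the alternation theorem of \cite[Theorem 4.1]{Kar26a}. We need to keep track of the slack.

\paperheading{Lemma}{2.2}{ (alternation with slack)} We have
\[
 2\mar(S)\ge
 \begin{cases}
 \slk(2q+1)+\slk(2p-1),&p>q,\\
 \slk(2p)+\slk(2q)+2Q(p+q)-Q(2p)-Q(2q),&p\le q.
 \end{cases}
\]
In particular, $\mar(S)\ge0$.

\begin{proof}
We may take the first $p$ odd and the first $q$ even rows. If $p\le q$, there is no odd single, and we use \eqref{eq:pair}. If $p>q$, use \eqref{eq:master} with $i=0$ and $i'=p-q$. Each inside level contributes at least $\mu_l-\pi_l\ge0$.
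\end{proof}

\subsection{Choosing the head}

Return to arbitrary $D$. Let $j$ be the largest level in $\{1,\ldots,d\}$ such that
\[
 \min\{\slk(t):2^{j-1}\le t\le2^j\}<\pi_j.
\]
Let $s$ attain this minimum, and put $\sigma=\slk(s)$. If there is no such level, put $j=s=\sigma=0$. The rows in $[s]$ form the \emph{head}, and the other rows form the \emph{tail}. By construction,
\begin{equation}\label{eq:choice}
 \slk(t)\ge\pi_l\qquad(2^{l-1}\le t\le2^l,\ j<l\le d).
\end{equation}

\section{A class closed under tests}

\subsection{Two ways to divide the mixed child}

Both propositions are stated in the standard setting, with $s\le h$ as in Section 2.5.

\paperheading{Proposition}{3.1}{ (positive depth)} Let $D\ge1$ and $r=2d+D$. There is a decomposition $a=y+z$ in which $y$ is dominated by the pure sizes. On each of three sets, namely the head, the odd tail rows and the even tail rows, $z$ is dominated by the mixed sizes of the slots with the same indices.

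\paperheading{Proposition}{3.2}{ (depth zero)} Let $D=0$ and $r=2d\ge8$. There are a decomposition $a=y+z$ and two colorings, called pure and mixed, each separating the two rows of every pair, with the following properties.
\begin{itemize}
\item On each pure color, $y$ is dominated by the first $h$ entries of $N(r-1)$.
\item On the head, $z$ is dominated by the mixed sizes of the first $s$ slots.
\item The rows of the two mixed colors can be matched in order with the slots of the two halves of the list, with row 1 matched to slot 1 if $s\ge1$. On the tail rows of each mixed color, $z$ is dominated by the mixed sizes of their slots.
\end{itemize}

\subsection{Admissible vectors}

The \emph{segment} $(u,v]$ of a list consists of its slots with indices $u<i\le v$. Two intervals $(u_0,v_0]$ and $(u_1,v_1]$ are \emph{balanced over} $(u,v]$ if
\[
 u_0+u_1=u,\qquad v_0+v_1=v,\qquad |u_0-u_1|\le1,\qquad |v_0-v_1|\le1.
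\]
A \emph{halving} of a segment consists of two such segments, one in each half of the list, whose labels together are the labels of the original segment.

A vector, considered up to the order of its rows, is \emph{$(r,D)$-admissible} on a segment $(u,v]$ of a $D$-list if it arises from finitely many applications of the following rules.
\begin{itemize}
\item[(A1)] It is dominated by the sizes of the segment, and either $r\le5$ or $v\le\max(1,2^{\lfloor(r-D)/2\rfloor+1})$.
\item[(A2)] It is the union of $(r,D)$-admissible vectors on $(u,t]$ and $(t,v]$.
\item[(A3)] It is the union of $(r,D+1)$-admissible vectors on the two segments of a halving.
\end{itemize}
An admissible vector is dominated by the sizes of its segment. Informally, its rows stay together for the next $D$ pure outcomes.

\paperheading{Lemma}{3.3}{ (one test)} Let $r\ge6$, and let $a$ be $(r,D)$-admissible on $(u,v]$. Then $a=y+z$, where $z$ is $(r-1,D)$-admissible on $(u,v]$ and $y$ is as follows.
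\begin{itemize}
\item If $D\ge1$, then $y$ is $(r-1,D-1)$-admissible on the lowered segment.
\item If $D=0$, then $y$ is the union of two $(r-1,0)$-admissible vectors, on segments of the $0$-list that are balanced over $(u,v]$.
\end{itemize}

\begin{proof}
Use induction on the construction of $a$. For (A2), combine the decompositions of the two parts. When $D=0$, first exchange the colors in the second part if this is needed to make the endpoints agree. For (A3), apply the statement at depth $D+1$ to both parts. Their mixed vectors combine by (A3). Their pure vectors combine by (A3) if $D\ge1$, and are the two required vectors if $D=0$.

Consider (A1). Suppose first that $D\ge1$ and that either $r=6$ or $r-D$ is odd or negative. Lemma 2.1 gives $y$ and $z$ dominated by the pure and mixed sizes, and both satisfy (A1).

In the other cases put $d=\lfloor(r-D)/2\rfloor\ge0$. Sort $a$ and extend it to $2^{d+1}$ rows by inserting the sizes of the slots before and after the segment. This gives the standard setting, with $\slk(u)=\slk(v)=0$. If $D=0$ and $r$ is odd or equal to six, apply Lemmas 2.1 and 2.2. Otherwise apply Proposition 3.1 or 3.2.

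In each decomposition, any $t$ rows have capacity at most $H(t)$. Hence $[u]$ and $[v]$ attain their capacity in every group. On the original rows of a group, the allocated vector is therefore dominated by the corresponding segment of that group's list.

The pure vectors satisfy (A1): the bound on $v$ is unchanged if $D\ge1$, and the new endpoints are at most $2^d$ if $D=0$. After alternation, $z$ also satisfies (A1). After either proposition we have $r-D=2d$. The head part of $z$ ends at or before $2^d$, which is the bound in (A1) for $(r-1,D)$. Its two tail parts lie on a halving and end at or before $2^d$, which is also the bound for $(r-1,D+1)$. Rules (A3) and (A2) finish the proof.
\end{proof}

\subsection{Proof of the theorems}

Every $(r,0)$-admissible vector on an initial segment $(0,v]$ is solvable in $r$ tests. For $r\le5$ this is (K1). For $r\ge6$, Lemma 3.3 gives a cut whose three children are $(r-1,0)$-admissible on initial segments, and we use induction on $r$.

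Now let $a\preceq_wN(k)$ have at most $v=2^{\lfloor k/2\rfloor+1}$ stars, and pad it with zeros to length $v$. Lemma 2.1, with one group, increases it to a vector dominated by the first $v$ entries of $N(k)$. That vector satisfies (A1), so it is solvable, and so is its subforest $F(a)$. This proves Theorem 1.1. Theorem 1.2 follows from (K2).

If $2^d<n\le2^{d+1}$, Theorem 1.1 gives $K(n)\le2d$. For $n\ge63$, (K2) supplies a counterexample with at most $n$ stars at budget $2d-1$. This proves Theorem 1.3.

\section{Dividing the mixed child at positive depth}

We prove Proposition 3.1. Here $r-1\ge2d$. For $d\ge1$ we have $\pi_d=\binom{r-1}d$, $\mu_d=\binom{r-1}{d-1}$ and $\pi_{d-1}\ge\binom{r-1}{d+1}$. Consequently
\begin{equation}\label{eq:dense}
 \pi_d\ge\mu_d,\qquad \pi_{d-1}\ge\mu_d,\qquad \pi_{d-1}\ge\pi_d/2.
\end{equation}
Also $\mu_0-\pi_0\le\binom{r-1}D$, which equals $\pi_1$ if $d\ge1$ and zero if $d=0$.

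We check the inequalities of Lemma 2.1 for the four groups in the proposition. We may assume that the selected tail rows are the first ones of each parity.

\subsection{Sets containing the head}

Let $S\supseteq[s]$ and put $\Delta=2(\capa(S)-a(S))$. We claim that $\Delta\ge0$.

Suppose first that $s=0$ and that $S$ is nonempty and has only even rows. Then $2a(S)\le A(R)$, so
\[
 \Delta\ge\slk(R)+2P(R/2)-P(R)-\mu_0.
\]
Here $2P(R/2)-P(R)$ is at least $\pi_0$, and at least $\pi_0+2\pi_1$ if $R\ge4$. If $R=2$ and $d\ge1$, then $\slk(2)\ge\pi_1$ by \eqref{eq:choice}. Thus $\Delta\ge0$.

Every other nonempty $S$ has $2\capa(S)=2P(|S|)+Q(L)+Q(R)$, with $Q(0)$ read as $\mu_0$. If there is no single, then $\Delta=2\slk(|S|)$. Otherwise \eqref{eq:master} gives
\begin{equation}\label{eq:deep}
 \Delta\ge\slk(L+1)+\slk(R-1)+\sum_{l\text{ inside}}(\pi_l\tau_l-\mu_l),
\end{equation}
where $\tau_l=\min(2^l-L-1,R-1-2^l)\ge1$. If no level is inside, we are done. Otherwise let the inside levels be $l_0,\ldots,l_1$. Since $S\supseteq[s]$, we have $l_0\ge j$. The sum in \eqref{eq:deep} is at least $\pi_{l_0}-\mu_{l_1}$, by telescoping.

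If $R\le h$, then \eqref{eq:choice} gives $\slk(R-1)\ge\pi_{l_1+1}=\mu_{l_1}$, and so
\begin{equation}\label{eq:deep2}
 \Delta\ge\slk(L+1)+\pi_{l_0}.
\end{equation}
If $R>h$, then $l_1=d$ and the sum in \eqref{eq:deep} is nonnegative. For $l_0\ge d-1$ this follows from \eqref{eq:dense}. For $l_0\le d-2$ we have $\tau_{d-1}\ge2$, which adds at least $\pi_{d-1}\ge\mu_d$. The claim follows.

\subsection{Arbitrary sets}

Let $S$ have $c<s$ head rows, forming the set $S_1$, and $x$ tail rows. Let $\Delta$, $L$ and $R$ refer to $S\cup[s]$. Then
\[
 \capa(S)-a(S)=\tfrac12\Delta-\sigma+\gap(S_1)+\Gamma,
\]
where
\[
 \Gamma=P(c+x)-P(c)-P(s+x)+P(s).
\]
Each level contributes a nonnegative amount to $\Gamma$. If $s+x>2^j$, level $j$ contributes at least $\pi_j>\sigma$, and we are done.

Assume $s+x\le2^j$. If $R\le2^j$, no level is inside and $\Delta\ge2\sigma$. Otherwise $L<2^j<R\le2^{j+1}$ and $l_0=j$. For $j<d$, inequality \eqref{eq:deep2} again gives $\Delta\ge2\sigma$.

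For $j=d$ we have $x\ge1$, and \eqref{eq:deep} gives $\Delta\ge\sigma$. If $c\ge h/2$, then $\gap(S_1)\ge\sigma$. If $c<h/2$, then $\Gamma\ge\pi_{d-1}\ge\sigma/2$ by \eqref{eq:dense}. Thus $a(S)\le\capa(S)$ in every case, and Lemma 2.1 proves Proposition 3.1.

\section{Dividing both children at depth zero}

We prove Proposition 3.2. Throughout this section $D=0$, $r=2d\ge8$ and $m=h/2\ge8$.

\subsection{Normalization and the two colorings}

If Section 2.5 gives no head, remove one unit from the last positive row and delete level zero, whose weight is $\mu_0=\pi_1=1$. Each slack falls by at most one. It stays nonnegative, by \eqref{eq:choice} for $t\le h$, and because the slack at $t>h$ is the mass after row $t$. In this case we reset $j=1$ and keep $s=\sigma=0$. At the end we return the unit to $z$ and match its mixed color with the half containing slot 1.

It remains to check inequalities, so we may divide all widths and weights by $\binom{2d-1}d$. Then
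\[
 \pi_d=\mu_d=\mu_{d-1}=1,\qquad w:=\pi_{d-1}=\frac{d-1}{d+1}\ge\frac35.
\]
The weights $\pi_l$ and $W_l$ increase with $l$, and $\pi_l\le W_l/2$. Put $s^\circ=2\lfloor s/2\rfloor$. In all cases $0\le\sigma\le\pi_j$ and
\begin{equation}\label{eq:slack}
 \slk(t)\ge\sigma\quad(s^\circ\le t\le h),\qquad
 \slk(t)\ge\sigma+\pi_l-\pi_j\quad(2^{l-1}\le t\le2^l,\ j\le l\le d).
\end{equation}
Here we have used that $j=1$ forces $\sigma=0$.

\emph{Band} 1 is $\{1,2\}$, and band $l$ is $(2^{l-1},2^l]$ for $2\le l\le d+1$. Define a pattern with pure colors $X,Y$ and mixed colors $0,1$. Within a band, each coloring gives one color to the odd rows and the other to the even rows. From band $l$ to band $l+1$, exactly one coloring reverses: the pure one if $d-l$ is even, and the mixed one otherwise. Choose the names so that the even rows of band $j$ have color $X$.

We use this pattern on the tail. On the head, the pure color $X$ consists of the even rows. This does not change the number of head rows of either color, so we may use the pattern everywhere when we count colors in a set containing the head.

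A \emph{cell} is the intersection of a pure and a mixed color of the pattern. Bands $d,d-2,\ldots$ have \emph{type A}, and the other bands have \emph{type B}. Each type uses two cells, and each of its pairs meets both. We shall use two further properties.
\begin{itemize}
\item The odd rows of band $l$ lie in the same cell as the even rows of bands $l\pm2$.
\item If $j\ge d-1$, then $Y$ contains the even rows of band $d+1$.
\end{itemize}

\subsection{Three estimates for gaps}

Suppose that a set $Z$ has at least $x$ rows after position $t\ge|Z|-x$. Put $c=|Z|-x$, $b=t+x$ and $\theta=x/(b-c)$. Since $A$ is concave,
\[
 a(Z)\le A(c)+A(b)-A(t)\le(1-\theta)A(c)+\theta A(b).
\]
Comparison with $H$ at the point $(1-\theta)c+\theta b=|Z|$ gives
\begin{equation}\label{eq:chord}
 \gap(Z)\ge(1-\theta)\slk(c)+\theta\slk(b)+\sum_{l\ge1}\chi_lW_l,
\end{equation}
where the sum runs over the levels and
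\[
 \chi_l=\max\bigl(0,\min\{(1-\theta)(2^l-c),\ \theta(b-2^l)\}\bigr).
\]

\paperheading{Lemma}{5.1}{ (gaps)} Let $Z\supseteq[s^\circ]$ and $s^\circ\le m$.
\begin{itemize}
\item[(a)] Suppose that $j+2\le l\le d$, that $2^{l-2}<|Z|<2^{l-1}$, and that $Z$ has at least $2^{l-2}$ rows after position $2^{l-2}+1$. Then $\gap(Z)\ge\sigma+W_{l-1}$.
\item[(b)] If $|Z|\le m+1$ and $Z$ has at least $m/2-1$ rows after position $m$, then $\gap(Z)\ge\sigma+1$.
\item[(c)] Suppose $|Z|>h$. If $Z$ omits at least $m/2-1$ rows of $[h]$, then $\gap(Z)\ge\sigma$. If it omits at least $m/2$, then $\gap(Z)\ge1$.
\end{itemize}

\begin{proof}
We apply \eqref{eq:chord} and \eqref{eq:slack}. In each application $s^\circ\le c\le h$.

For (a), take $x=2^{l-2}$ and $b=2^{l-1}+1$. Then $1\le c<2^{l-2}$, so $\theta\ge1/2$, $\chi_{l-1}=\theta$ and $\chi_{l-2}\ge1-\theta$. Hence
\[
 \gap(Z)\ge\sigma+W_{l-1}+\theta(\pi_l-\pi_j)-(1-\theta)(W_{l-1}-W_{l-2}).
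\]
Now use $W_{l-1}-W_{l-2}=\pi_l-\pi_{l-2}\le\pi_l-\pi_j$.

For (b), take $x=m/2-1\ge3$ and $t=m$, so that $b\le h$. If $|Z|\le m$, then $\chi_{d-1}\ge x^2/(m+x)\ge9/11$. If $|Z|=m+1$, then $\chi_{d-1}=(x-1)^2/(2x-1)\ge4/5$. Since $W_{d-1}\ge8/5$, the assertion follows.

For (c), let $o\in\{m/2-1,m/2\}$ be the stated number of omitted rows. Take $t=h$ and $c=h-o$. Then $1-\theta\ge o/(h+o)$ and $\chi_d=(1-\theta)o$, so $\gap(Z)\ge(\sigma+2o)o/(h+o)$. For $o=m/2-1\ge3$ we have $h+o=5o+4$, and the bound is at least $\sigma$ because $\sigma\le1$. For $o=m/2$ it is at least $2o/5>1$.
\end{proof}

We also have $3a_h\ge A(h+2)-A(h-1)=2+\slk(h-1)-\slk(h+2)$. Therefore, when $s^\circ\le m$,
\begin{equation}\label{eq:last}
 a_h+\slk(h+2)\ge(2+\sigma)/3\ge\sigma.
\end{equation}

\subsection{Sets containing the head}

Let $S\supseteq[s]$. Write $n_X,n_Y,n_0,n_1$ for \emph{twice} the numbers of selected rows of the four colors. For the groups of Proposition 3.2,
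\[
 \Delta:=2(\capa(S)-a(S))=P(n_X)+P(n_Y)+Q(n_0)+Q(n_1)-2a(S).
\]
When $s=1$, level zero belongs to the head, and in this subsection $Q(0)$ and $H(0)$ are read as $\mu_0$.

Replacing the selected rows in each cell by the first rows of that cell preserves the counts and does not decrease $a(S)$. We assume that this has been done. Within each type, the pairs then occur in the order full, single, empty, and the selected rows of the singles lie in one cell.

Let $\alpha$ and $\beta$ count the singles of types A and B, and put $\gamma=\min(\alpha,\beta)$. Two cells of different types agree in exactly one color. Hence one coloring has doubled counts $L$ and $R$, and the other has $L+2\gamma$ and $R-2\gamma$. Also $F\supseteq[s^\circ]$, so every inside level is at least $j$.

\paperheading{Lemma}{5.2}{ (surplus)} The following hold.
\begin{itemize}
\item[(i)] $\Delta\ge0$.
\item[(ii)] If $R\le h$, then $\Delta\ge2\sigma$.
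\item[(iii)] Suppose that $R>h$ and $\min(n_X,n_Y)\le\min(2^j,m)$. Then either $\Delta\ge2\sigma$, or $n_X=R$ and $\Delta\ge\sigma$.
\item[(iv)] If $j=d$, and either $L<h$ or $n_X=L=h$, then $\Delta\ge\sigma$.
\end{itemize}

\begin{proof}
If there is no single, then $\Delta=2\slk(L)$ and all four assertions hold. Assume that there is a single.

We begin with an observation. Suppose that $j\ge d-1$ and $n_Y=R$. Every single then has its selected row in $Y$, so all odd singles lie in $[h]$. If band $d+1$ contains a full pair, they can all be absorbed. In that case, and also when there is no odd single,
\begin{equation}\label{eq:absorb}
 \Delta\ge\slk(L)+Q(n_0)+Q(n_1)-Q(L)-Q(R)\ge\slk(L).
\end{equation}
One of these two alternatives holds when $L=h$. This proves (iv) for $n_X=L=h$.

\step{Case 1: $\gamma=0$, and every odd single precedes a full pair or follows an empty pair.}
Absorb all odd singles. This produces sets $F'$ and $G'$ of sizes $L$ and $R$, each differing from $F$ or $G$ by at most one exchange, with
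\[
 \Delta\ge\gap(F')+\gap(G')\ge\slk(L)+\slk(R).
\]
This proves (i), (ii) and (iv). For (iii), assume $L\le m$ and $R>h$.

If the singles have type B, then either the first $m/2$ rows of band $d$ lie in $F$ or its last $m/2$ rows lie outside $G$. Lemma 5.1(b) for $F'$, or Lemma 5.1(c) for $G'$ together with $\gap(F')\ge\sigma$, gives $\Delta\ge2\sigma$.

If the singles have type A, then band $d+1$ contains a full pair and band $d-1$ is full. Thus $m/2+2\le L\le m$, and $j<d$, so $\sigma\le w$. The set $F'$ has a row after $h$. Apply \eqref{eq:chord} with $x=1$ and $t=h$. We have $\theta\le1/10$ and $\chi_{d-1}=(m+1)/(h+2-L)>2/3$. Hence $\gap(F')\ge\frac9{10}\sigma+\frac23(1+w)\ge2\sigma$.

\step{Case 2: $\gamma=0$, and some odd single neither precedes a full pair nor follows an empty pair.}
Let $(\kappa,\kappa']$ be the interval of rows after the last full pair and before the first empty pair. It consists of singles of one type, so it lies in one band $l$, and all its singles are odd. Let $\nu=\sum_{i=l}^dW_i$, and put $T=S\setminus[\kappa']$.

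The odd singles before $\kappa$ can be absorbed into $F$. Let $Z$ be the resulting set together with row $\kappa+1$. Then $|Z|=L+1$ and
\[
 2a(S)\le a(Z)+A(\kappa'-1)+2a(T).
\]
We claim that for $l\le d$,
\begin{equation}\label{eq:two}
 a(Z)\le H(L)+\nu-\sigma,\qquad A(\kappa'-1)+2a(T)\le H(R)-\nu-\sigma.
\end{equation}
For $l=d+1$ we claim the same inequalities without the terms $\sigma$, and also that $L>m$, with $L\ge h$ if $j=d$. Since $l=d+1$ implies $R>h$, these claims prove the lemma in this case.

Consider the first inequality. If no single precedes $\kappa$, then $L=\kappa$ and $Z=[L+1]$, and the claims follow from \eqref{eq:slack}. Otherwise the last full pair has the opposite type to the singles. Hence $\kappa=2^{l-1}$, band $l-1$ is full, and an earlier band contains a single. In particular, $j\le l-2$ and $2^{l-2}\le L\le2^{l-1}-2$. It suffices to show that $\gap(Z)\ge W_{l-1}+\sigma$ when $l\le d$, and that $\gap(Z)\ge W_d$ when $l=d+1$.

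For $l\le d$, absorb using the first row of band $l-1$, and apply Lemma 5.1(a). For $l=d+1$, bands $d$ and $d-2$ are both full, so $L>m$. The singles of band $d-1$ are not odd, so we can absorb using a row of band $d-2$. Then $Z$ has $m+1$ rows after position $m$. In \eqref{eq:chord} we have $c\le m-2$ and $b=h+1$, which gives
\[
 \gap(Z)\ge\theta W_d+2(1-\theta)W_{d-1}\ge W_d.
\]

Consider the second inequality. If $T$ is empty, then $R=\kappa'$ and we use \eqref{eq:slack}. Otherwise the first empty pair has the opposite type to the singles, so $\kappa'=J:=2^l$ and $l\le d-1$. Put $g=R-J$. The set $T$ has one row from each of the first $g/2$ pairs of bands $l+2,l+4,\ldots$. We shall bound $A(J-1)+2a(T)$ by $(1-\theta)A(c)+\theta A(b)$, where $c=J-1$ and $(1-\theta)c+\theta b=R-1$. Then $\chi_l=1-\theta$. By the computation giving \eqref{eq:chord}, it is enough to show that
\begin{equation}\label{eq:need}
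 \sum_{i>l}\chi_iW_i-\sum_{i>l,\ 2^i<R}W_i\ge\theta(W_l+\sigma).
\end{equation}
Recall that $W_l+\sigma\le\frac32W_l$.

If $g\le2J$, then $T$ consists of even rows of band $l+2$. Thus $2a(T)\le A(2J+g)-A(2J)$, and we take $b=2J+g$ and $\theta=g/(J+1+g)$. For $g\le J$, the second sum in \eqref{eq:need} is empty and $\chi_{l+1}=\theta g\ge2\theta$. For $J<g\le2J$, that sum is $W_{l+1}$, and
\[
 \chi_{l+1}-1=\frac{J(J+1)-g}{J+1+g}\ge\theta\,\frac{J-1}2.
\]
This suffices when $J\ge4$. It also suffices when $J=2$, because $W_2=(r-1)W_1/2\ge3W_1$.

If $g>2J$, then band $l+4$ exists. The $i$th row of $T$ is at position at least $J-1+3i$. Indeed, band $l+2+2t$ starts after position $2\cdot4^tJ$, contains $4^tJ$ pairs, and follows $J(4^t-1)/3$ rows of $T$. So we may take $b=J-1+3g/2$ and $\theta=2/3$. For $i>l$ with $2^i<R$, we have $\chi_i=(2^i-J+1)/3\ge1$. Moreover, $\chi_{l+2}\ge7/3$ if $4J<R$, and $\chi_{l+2}\ge4/3$ otherwise, since $b\ge4J+2$. The left side of \eqref{eq:need} is therefore at least $\frac43W_{l+2}$. This proves \eqref{eq:two}.

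\step{Case 3: $\gamma\ge1$.}
Call $S$ \emph{pure-wide} if $\{n_X,n_Y\}=\{L,R\}$, and \emph{mixed-wide} otherwise. Write $\tau_l=\tau_l(2\gamma)\ge1$ and
\[
 E=\gap(F+f)+\gap(G-e)+\sum_{l\text{ inside}}\pi_l(\tau_l-1)\ge\slk(L+1)+\slk(R-1).
\]
By \eqref{eq:master}, we have $\Delta\ge E$ if $S$ is pure-wide or no level is inside. If $S$ is mixed-wide with inside levels $l_0,\ldots,l_1$, telescoping gives
\begin{equation}\label{eq:wide}
 \Delta\ge E+\pi_{l_0}-\mu_{l_1}.
\end{equation}
When $R\le h$, \eqref{eq:slack} gives $\slk(R-1)\ge\sigma+\mu_{l_1}-\pi_j$ in this situation. This proves (ii). When $L\ge m$, only level $d$ can be inside, so $\Delta\ge E$ always. This proves (iv), and it proves (i) for $L\ge m$.

Assume from now on that $L\le m$ and $R>h$. If $E\ge1+\sigma$, then $\Delta\ge2\sigma$, by \eqref{eq:wide} and $\pi_{l_0}\ge\sigma$. We obtain this bound in three situations.
\begin{itemize}
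\item \emph{$\alpha=1$.} Either the first $m/2$ rows of band $d$ lie in $F$, or its last $m/2$ rows lie outside $G$. Apply Lemma 5.1(b) to $F+f$, or Lemma 5.1(c) to $G-e$ together with $\slk(L+1)\ge\sigma$.
\item \emph{$\beta=1$ and $L<m$.} Since band $d+1$ has a nonempty pair, band $d-1$ is full, and $j\le d-2$. Absorb the odd singles before $m$ using row $m/2+1$, and then add the first row of the first single after $m$. The resulting set can replace $F+f$ in \eqref{eq:basic}, \eqref{eq:master} and $E$. Lemma 5.1(a) with $l=d$ applies to it.
\item \emph{$\gamma\ge2$, and either $L\le m-4$ or $R\ge h+4$.} Then $\tau_{d-1}\ge3$ or $\tau_d\ge3$, so $E\ge\sigma+2w\ge\sigma+1$.
\end{itemize}
The remaining possibilities are
\[
 \beta=1,\ L=m;\qquad\text{or}\qquad \gamma\ge2,\ L\in\{m-2,m\},\ R=h+2.
\]

Suppose that $S$ is pure-wide. Then $\Delta\ge E\ge\sigma$, so only (iii) with $n_Y=R$ remains. Its hypothesis $L\le2^j$ forces $j\ge d-1$, and hence all odd singles lie in $[h]$. If $R=h+2$, we may replace \eqref{eq:basic} by $2a(S)\le A(L+1)+A(h+2)-a_h$. By \eqref{eq:last},
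\[
 \Delta\ge\slk(L+1)+\slk(h+2)+a_h\ge2\sigma.
\]
If $R\ge h+4$, then $\beta=1$, so band $d+1$ contains a full pair. Now \eqref{eq:absorb} gives $\Delta\ge\sigma+2\mu_d\ge2\sigma$.

Suppose that $S$ is mixed-wide. Both pure counts are at least $L+2\gamma>m$, so (iii) does not apply. It remains to prove (i) for $L=m-2$, $R=h+2$ and $\gamma\ge2$. Replace $S$ by the set consisting of the first rows of each mixed color, with the same mixed counts. The new set has one row from each pair in $(m-2,h+2]$, and its doubled pure counts are $m+2$ and $h-2$. Since $P$ is affine on $[m,h]$, the capacity is unchanged, and
\[
 \Delta=H(m-1)+H(h+1)-2a(S)-(1-w).
\]
The mixed coloring reverses after $m$ but not after $h$. So either $\{m-1,m\}$ is the only odd single, or all odd singles lie after $m$. In the first case, \eqref{eq:pair} and \eqref{eq:last} give $\Delta\ge2/3-(1-w)>0$. In the second case, $2a(S)\le A(m-2)+a_{m+1}+A(h+1)$. Applying \eqref{eq:chord} to $[m-2]\cup\{m+1\}$ gives $\Delta\ge(1+w)/3-(1-w)>0$.
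\end{proof}

\subsection{Arbitrary sets}

Let $S$ be any set, with head part $S_1$. By Lemma 5.2(i) we may assume $S_1\ne[s]$. Let $\Delta$, $L$, $R$, $n_X$ and $n_Y$ refer to $S\cup[s]$, whose tail rows we normalize as in Section 5.3.

For a pure color $C$, let $s_C$ count its head rows, $p_C$ its selected head rows and $x_C$ its selected tail rows. Then
\begin{equation}\label{eq:final}
 \capa(S)-a(S)=\tfrac12\Delta-\sigma+\mar(S_1)+\Gamma,
\end{equation}
where
\[
 2\Gamma=\sum_{C\in\{X,Y\}}\bigl(P(2p_C+2x_C)-P(2p_C)-P(2s_C+2x_C)+P(2s_C)\bigr).
\]
We have $\mar(S_1)\ge0$ by Lemma 2.2, and each level of each color contributes a nonnegative amount to $\Gamma$.

Call $C$ \emph{heavy} if $n_C>2^j$. If a heavy color has an unselected head row, level $j$ gives $\Gamma\ge\pi_j\ge\sigma$, and we are done. We therefore assume that every heavy color has all its head rows selected. We also assume $\Delta<2\sigma$, so that $R>h$ by Lemma 5.2(ii).

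\step{The case $j<d$.}
Since $S_1\ne[s]$, some color is not heavy. Lemma 5.2(iii) gives $n_X=R$ and $\Delta\ge\sigma$. Thus $X$ is heavy, and $S_1$ contains every even head row. Then $p_Y\le p_X=s^\circ/2$, and Lemma 2.2 gives $\mar(S_1)\ge\slk(s^\circ)/2\ge\sigma/2$. So \eqref{eq:final} is nonnegative.

\step{The case $j=d$.}
Call $C$ \emph{short} if $p_C<m/2$. If neither color is short, Lemma 2.2 gives $\mar(S_1)\ge\sigma$. Otherwise, since $s\ge m$, a short color has an unselected head row and is not heavy. Hence $L\le h$. If a short color has a selected tail row, level $d-1$ gives
\begin{equation}\label{eq:short}
 \Gamma\ge w\ge\sigma/2.
\end{equation}

Suppose that $X$ is heavy. Then $Y$ is short, and Lemma 2.2 gives $\mar(S_1)\ge\sigma/2$. If $L<h$, Lemma 5.2(iv) finishes the proof. If $L=h$, then $n_Y=h$. Either $x_Y\ge1$, and we use \eqref{eq:short}, or $s\ge h-1$. In the latter case $2p_Y\le m-2$ and $2p_X\ge m+2$. Level $d-1$ of $Q$ in Lemma 2.2 then gives $\mar(S_1)\ge\sigma/2+1\ge\sigma$.

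Suppose that $X$ is not heavy. Then $L<h$ or $n_X=L=h$, so $\Delta\ge\sigma$ by Lemma 5.2(iv). We need a further $\sigma/2$. By \eqref{eq:short}, we may assume that no short color has a selected tail row. Since $R>h$, some tail row is selected. Thus all selected tail rows lie in one color, which is not short, and the other color is short.

If the former color is $X$, or if it is $Y$ and $p_Y>m/2$, Lemma 2.2 gives $\mar(S_1)\ge\sigma/2$. Otherwise it is $Y$ and $p_Y=m/2$. Every single of $S\cup[s]$ then has its selected row in $Y$, so $n_Y=R$ and $Y$ is heavy. It follows that $s=m$ and $n_X=m$. Lemma 5.2(iii) now gives $\Delta\ge2\sigma$, contrary to our assumption.

\smallskip
We have shown that $a(S)\le\capa(S)$ for every $S$. The totals agree, so Lemma 2.1 proves Proposition 3.2. This completes the proofs of Theorems 1.1--1.3.

\section{Open questions}

Together with \cite{Kar26a}, Theorem 1.2 determines $B(k)$ at every budget except nine. There we do not improve the known bracket $33\le B(9)\le62$. The same gap leaves the choice between $K(n)=9$ and $K(n)=10$ open for $34\le n\le62$.

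Beyond the dyadic bound, a criterion for individual forests is still missing. Admissibility is a sufficient condition that applies to forests with any number of stars. It would be interesting to know whether a natural enlargement of the rules (A1)--(A3) is also necessary.

\end{document}
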